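\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}

\newcommand{\bl}[1]{\langle #1\rangle}
\newcommand{\sv}{{\bullet}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bq}{\mathbf{q}}
\renewcommand{\epsilon}{\varepsilon}

\title{Many induced sizes in hypergraphs without large homogeneous sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Given an $r$-uniform hypergraph $G$, let $s(G;m)$ be the number of different edge counts among its $m$-vertex induced subgraphs. We study the least possible value of $s(G;m)$ when $G$ has no clique or independent set of polynomial size. Arnold, Gishboliner and Sudakov showed that it has order $m^3$ for $r=3$, and raised the problem of extending this to higher uniformity. We determine the order of magnitude for $r=4$ and for $r=5$: in both cases it is $m^4$. Thus their theorem extends to $r=4$, and a construction shows that it extends to no larger $r$. For general $r$ we prove a lower bound of $m^{(1-o(1))\sqrt r}$.
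\end{abstract}

\maketitle

\section{Introduction}

By Ramsey's theorem~\cite{Ramsey}, every large $r$-uniform hypergraph (or \emph{$r$-graph}) $G$ contains a large \emph{homogeneous} set, that is, a clique or an independent set. Write $h(G)$ for the size of a largest one. In a random $r$-graph $h(G)$ is only polylogarithmic in the order $|G|$. A line of research going back to Erd\H{o}s and Hajnal~\cite{EH72,EH89} asks which restrictions on the small subgraphs of $G$ force $h(G)$ to be polynomial.

One natural restriction is that some statistic of these subgraphs takes few values. Questions of this type also arise in infinite Ramsey theory. There, Erickson~\cite{Erickson} and Narayanan~\cite{Narayanan} studied the numbers of colours seen on the infinite cliques of an edge-coloured complete graph. Gir\~ao~\cite{Girao} proved that, apart from two families of exceptions, these numbers take a constant factor more values than Narayanan's general bound predicts. We shall study a related problem about finite hypergraphs.

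For $m\geq r$, let $s(G;m)$ be the number of distinct values of $e_G(S)$, the number of edges inside $S$, as $S$ ranges over the $m$-subsets of $V(G)$. Let $\kappa_r(m)$ be the largest integer $k$ with the following property: for some $\epsilon>0$, every sufficiently large $r$-graph $G$ with $h(G)<|G|^{\epsilon}$ has $s(G;m)\geq k$.

Let $g_r(m)=\Theta(m^r)$ be the largest number of edges in an $m$-vertex iterated blow-up of an edge. Constructions of Mubayi and Razborov~\cite{MR} for $r\geq4$, and of Ascoli, He and Yu~\cite{AHY} for $r=3$, show that $\kappa_r(m)\leq g_r(m)+1$. Axenovich, Brada\v{c}, Gishboliner, Mubayi and Weber~\cite{ABGMW} suggested that equality always holds. Fox (see~\cite{AGS}) found a counterexample with $m=2r$. Arnold, Gishboliner and Sudakov~\cite{AGS} then conjectured that $\kappa_r(m)\geq(1-o(1))g_r(m)$ as $m\to\infty$, and found the order of magnitude for triple systems.

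\begin{theorem}[Arnold, Gishboliner and Sudakov]\label{thm:AGS}
There is a constant $c>0$ such that $\kappa_3(m)\geq cm^3$ for all $m\geq 3$.
\end{theorem}

They proposed the following as the next step. We know of no earlier non-trivial lower bound on $\kappa_r(m)$ for any $r\geq4$.

\begin{problem}[\cite{AGS}]\label{prob}
Does Theorem~\ref{thm:AGS} extend to $r\geq4$? That is, is $\kappa_r(m)=\Omega(m^r)$?
\end{problem}

Our main result gives the order of magnitude in the next two uniformities.

\begin{theorem}\label{thm:main}
There is a constant $c>0$ such that $\kappa_r(m)\geq cm^4$ for $r\in\{4,5\}$ and all $m\geq r$.
\end{theorem}

For $r=4$ this is clearly tight up to the value of $c$. It is also tight for $r=5$. Call a four-vertex tournament a \emph{diamond} if it contains exactly one cyclic triangle. Any five vertices of a tournament contain zero or two diamonds, a fact behind a construction of Baber (see~\cite{GS}). Take a random tournament and let $G$ consist of the $5$-sets containing two diamonds. Then $h(G)$ is logarithmic, while the number of edges in an $m$-set is $(m-4)/2$ times its number of diamonds. The example can be lifted to every higher uniformity.

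\begin{proposition}\label{prop:upper}
If $m\geq r\geq5$, then $\kappa_r(m)\leq\binom{m}{r-1}+1$.
\end{proposition}

So $\kappa_4(m)$ and $\kappa_5(m)$ both have order $m^4$, and the answer to Problem~\ref{prob} is yes for $r=4$ and no for every $r\geq5$. We have not determined the order of $\kappa_r(m)$ for $r\geq6$, but we can show that the exponent grows with $r$.

\begin{theorem}\label{thm:general}
There are numbers $\theta_r=(1-o(1))\sqrt r$ such that $\kappa_r(m)\geq m^{\theta_r}$ whenever $m$ is sufficiently large in terms of $r$.
\end{theorem}

\section{Notation and an outline of the argument}

We write $[n]=\{1,\ldots,n\}$, and $[a,b]=ab-ba$ for elements $a,b$ of a ring. The \emph{link} of a vertex $v$ on a set $X\not\ni v$ is the family of $(r-1)$-subsets of $X$ which form an edge with $v$. Asymptotic notation refers to $m\to\infty$ unless we say otherwise, and implied constants may depend on $r$.

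The argument of~\cite{Girao} has two stages. First, Ramsey's theorem replaces the colouring by a finite one, in which a single \emph{special vertex} stands for a whole homogeneous set. Then new values are produced by exchanging vertices. Two vertices whose deletions cost different amounts give an extra value, and if all deletions cost the same then the colouring is rigid enough to be analysed directly.

Our argument has a similar outline. In Section~\ref{sec:framework} we replace $G$ by a finite object, a \emph{template}, which again has a special vertex. To obtain polynomially many values we exchange whole sets of vertices, chosen to have the same statistics up to order $k-1$. If one such exchange alters the number of edges, then blown-up copies of it give $\Omega(m^k)$ values. If none does, then the template satisfies a system of linear identities. These are very restrictive, because the template takes only the values $0$ and $1$. In Section~\ref{sec:main} we use them for $r=4$ and $r=5$ to find a quadratic or bilinear form which supplies the values instead.

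Several tools are borrowed. Lemma~\ref{lem:subst} is the substitution argument of Alon, Pach and Solymosi~\cite{APS}, and blow-ups with homogeneous parts are also used in~\cite{AGS}. The bookkeeping for exchanges adapts the Magnus expansion, the Prouhet--Thue--Morse construction and the proof of the Hall--Petresco formula; see~\cite{MKS} for background. The use of primes in the proof of Theorem~\ref{thm:general} is in the spirit of von zur Gathen and Roche~\cite{GR}.

\section{Framework and preliminary lemmas}\label{sec:framework}

Fix $r\geq3$. A family $\cF$ of $r$-graphs, all of the same order, is \emph{unavoidable} if for some $\epsilon>0$ every sufficiently large $r$-graph $G$ with $h(G)<|G|^\epsilon$ has an induced subgraph in $\cF$. For any fixed $\delta>0$, by decreasing $\epsilon$ we may then find a member of $\cF$ inside every set of at least $|G|^\delta$ vertices.

Let $\cF[\cF']$ be the family of $r$-graphs whose vertex set has a partition $W_1,\ldots,W_k$ with two properties. Each $W_i$ induces a member of $\cF'$. Moreover, there is an $F\in\cF$ on $[k]$ such that, for every choice of $w_i\in W_i$, the map $i\mapsto w_i$ is an induced embedding of $F$. Nothing is required of the other $r$-sets. Put $\cF^{(1)}=\cF$ and $\cF^{(j+1)}=\cF[\cF^{(j)}]$.

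\begin{lemma}\label{lem:subst}
If $\cF$ and $\cF'$ are unavoidable, then so is $\cF[\cF']$. Moreover, if the vertices of a member of $\cF^{(j)}$ are coloured with $j$ colours, then some monochromatic set induces a member of $\cF$.
\end{lemma}

\begin{proof}
Let $\cF_i$ be defined like $\cF[\cF']$, except that $W_{i+1},\ldots,W_k$ are single vertices. Then $\cF_0=\cF$. Suppose that $\cF_{i-1}$ is unavoidable and has order $\ell$. Let $n=|G|$ be large and $\epsilon$ small. Every set of $t=\lceil n^{1/(2\ell)}\rceil$ vertices contains a member of $\cF_{i-1}$, so at least $\binom n\ell/\binom t\ell=\Omega(n^{\ell-1/2})$ sets induce one. By the pigeonhole principle, $\Omega(n^{1/2})$ of them are copies of the same labelled member and differ only in the vertex forming $W_i$. Among these vertices there is a member of $\cF'$, and using it as $W_i$ gives a member of $\cF_i$. The first assertion follows by induction.

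For the second, use induction on $j$. If some part $W_i$ misses a colour, apply the induction hypothesis to it. Otherwise pick a vertex of the first colour from every part.
\end{proof}

Let $\mathcal E$ consist of the $r$-graphs on $r+1$ vertices which are neither complete nor empty. This family is unavoidable, since an $r$-graph whose $(r+1)$-sets are all homogeneous is itself complete or empty. Let $\Sigma$ be a set of size $(r+1)^{16}$, the order of the members of $\mathcal E^{(16)}$. We call its elements \emph{letters}.

A \emph{block} is a non-empty finite multiset of letters. A \emph{word} is a finite sequence of blocks, written $W=\bl{\alpha_1}\cdots\bl{\alpha_k}$, and its \emph{size} is $|W|=\sum|\alpha_i|$. We view $W$ as a set of $|W|$ vertices, each lying in a block and carrying a letter. Every subset of these vertices then determines a \emph{subword}, in which empty blocks are omitted. A \emph{template} is a function $f$ from the words of size $r$ to $\{0,1\}$ such that
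\begin{itemize}
\item[(T1)] the value of $f$ does not depend on the letter in a block of size one;
\item[(T2)] for every $16$-colouring of $\Sigma$ there are monochromatic blocks $\alpha,\beta$ of size $r$ with $f(\bl\alpha)=1$ and $f(\bl\beta)=0$.
\end{itemize}
By (T1), inside an argument of $f$ we may denote every block of size one by the same symbol $\sv$. This is our special vertex. For a word $W$, let $e(W)$ be the number of $r$-sets of vertices on whose subword $f$ equals $1$. Let $s(f;m)$ be the number of values of $e(W)$ with $|W|=m$.

\begin{lemma}\label{lem:reduce}
For all $m\geq r$ we have $\kappa_r(m)\geq\min_f s(f;m)$, where $f$ ranges over all templates.
\end{lemma}

\begin{proof}
Choose constants $N\ll N'\ll \ell_1\ll\cdots\ll \ell_N$, each large in terms of $r$, $m$ and the earlier ones. Let $\mathcal A$ be the family of all $r$-graphs on $N'$ vertices, and put $\mathcal B=\mathcal E^{(16)}[\mathcal A]$. Let $G$ be large with $h(G)<|G|^\epsilon$, where $\epsilon$ is small. By Lemma~\ref{lem:subst}, there are disjoint sets $B_1^*,\ldots,B_N^*\subset V(G)$ such that $B_i^*$ induces a member of $\mathcal B^{(\ell_i)}$.

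For $i=N,N-1,\ldots,1$ in turn, colour the vertices of $B_i^*$ by their links on
\[B_1^*\cup\cdots\cup B_{i-1}^*\cup B_{i+1}\cup\cdots\cup B_N,\]
and let $B_i\subset B_i^*$ be a monochromatic set inducing a member of $\mathcal B$. This is possible because the number of colours is bounded in terms of $r,N,N',\ell_1,\ldots,\ell_{i-1}$. Now
\begin{equation}\label{eq:link}
\text{all vertices of $B_i$ have the same link on }\textstyle\bigcup_{j\neq i}B_j.
\end{equation}

Let $V_{i,u}$, for $u\in\Sigma$, be the parts of $B_i$. By the product Ramsey theorem~\cite{GRS}, we may shrink them to size $m$ so that whether an $r$-set is an edge depends only on how many vertices it has in each part. For $i_1<\cdots<i_r$ in $[N]$, define a function on words of size $r$ as follows. Its value at $\bl{\alpha_1}\cdots\bl{\alpha_k}$ records whether we get an edge by taking, for all $j$ and $u$, as many vertices of $V_{i_j,u}$ as there are copies of $u$ in $\alpha_j$. By Ramsey's theorem there are $m+r$ indices all of whose $r$-subsets give the same function $f$.

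Property (T1) follows from~\eqref{eq:link}. Property (T2) follows from Lemma~\ref{lem:subst}, since a transversal of the parts of $B_i$ induces a member of $\mathcal E^{(16)}$. Finally, using the first $m$ of the chosen indices, every word $W$ of size $m$ is realised by an $m$-set with exactly $e(W)$ edges.
\end{proof}

For each $r$ there are finitely many templates, so it suffices to bound $s(f;m)$ for a fixed $f$ and large $m$. Replacing $f$ by $1-f$ if necessary, we assume from now on that $f(\sv^r)=0$.

Let $A$ be the ring of integer combinations of words of size at most $r$. The product is concatenation, with words of size greater than $r$ set to zero, and the identity is the empty word. We grade $A$ by size. Extend $f$ linearly to $A$, with value $0$ on words of size less than $r$. For any word $W$, let $\sigma(W)\in A$ be the sum of the subwords given by all sets of at most $r$ of its vertices. Then
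\[\sigma(WW')=\sigma(W)\sigma(W')\qquad\text{and}\qquad e(W)=f(\sigma(W)).\]
Each $\sigma(W)$ has constant term $1$ and so is invertible. Let $\Gamma$ be the group generated by these elements. By inclusion--exclusion, $\Gamma$ spans $A$.

Let $\Gamma_k$ be the normal subgroup of those $\gamma\in\Gamma$ for which $\gamma-1$ has no terms of degree less than $k$. Let $L_k$ be the set of degree $k$ parts of elements of $\Gamma_k$. Taking group commutators shows that $[a,b]\in L_{k+l}$ whenever $a\in L_k$ and $b\in L_l$. Note that every block of size one lies in $L_1$.

We call $\Gamma_k$ \emph{silent} if $f((\gamma-1)a)=0$ for all $\gamma\in\Gamma_k$ and $a\in A$. Since $\Gamma_k$ is normal and $\Gamma$ spans $A$, we then have $f(b(\gamma-1)a)=0$ for all $a,b\in A$. In particular, if $\Gamma_k$ is silent then
\begin{equation}\label{eq:silent}
f(X\Delta Y)=0\quad\text{for all $j\geq k$, all $\Delta\in L_j$ and all words $X,Y$ with $|X|+|Y|=r-j$.}
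\end{equation}

The next lemma shows that $n^k$ powers of an element of $\Gamma_k$ can be imitated by exchanges on $O(n)$ vertices.

\begin{lemma}\label{lem:exchange}
Let $k\geq2$ and let $\gamma\in\Gamma_k$ have degree $k$ part $\Delta$. There is a constant $K$ such that for every $n\geq 1$ there are words $Z_t$, $0\leq t<n^k$, all of the same size and of size at most $Kn$, with
\[\sigma(Z_t)-\sigma(Z_0)=t\Delta+(\text{terms of degree greater than }k).\]
If $\Gamma_{k+1}$ is silent, then $e(Z_tY)=f(\gamma^t\sigma(Z_0Y))$ for every word $Y$.
\end{lemma}

\begin{proof}
Given words $U_0,V_0$, put $U_{j+1}=U_jV_j$ and $V_{j+1}=V_jU_j$. Since
\[\sigma(U_{j+1})-\sigma(V_{j+1})=[\sigma(U_j)-1,\ \sigma(V_j)-\sigma(U_j)],\]
induction shows that $\sigma(U_j)-\sigma(V_j)$ has no terms of degree at most $j$. Hence $\sigma(U_r)=\sigma(V_r)$. Writing $U_r=U_0X$ and $V_r=V_0Y$, we get $\sigma(U_0)^{-1}\sigma(V_0)=\sigma(X)\sigma(Y)^{-1}$. It follows that the quotients $\sigma(W')\sigma(W)^{-1}$ form a group, which must be $\Gamma$. So $\gamma=\sigma(W')\sigma(W)^{-1}$ for some words $W,W'$. The difference $\sigma(W')-\sigma(W)$ equals $\Delta$ plus terms of higher degree, and $|W|=|W'|$ because $k\geq2$.

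Let $W^{(x)}$ be obtained from $W$ by replacing each vertex with $x$ copies in the same block. Group the subsets of $W^{(x)}$ by their projections to $W$. Those which project onto a set with subword $Y$ contribute $x^{|Y|}Y$ plus terms of higher degree, and this contribution depends only on $x$ and $Y$. Thus $\sigma(W^{(x)})$ is a linear function of $\sigma(W)$, and $\sigma(W'^{(x)})-\sigma(W^{(x)})$ equals $x^k\Delta$ plus terms of higher degree.

Let $Z_0$ be a concatenation of $2^k-1$ copies of $W^{(2^i)}$ for each $0\leq i<\lceil\log_2n\rceil$. To form $Z_t$, write $t=\sum t_i2^{ki}$ in base $2^k$ and, for each $i$, exchange $t_i$ copies of $W^{(2^i)}$ for $W'^{(2^i)}$. This proves the first assertion. It gives $\sigma(Z_t)\sigma(Z_0)^{-1}\gamma^{-t}\in\Gamma_{k+1}$, which implies the second.
\end{proof}

\begin{lemma}\label{lem:many}
If $k\geq2$ and $\Gamma_k$ is not silent, then $s(f;m)=\Omega(m^k)$.
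\end{lemma}

\begin{proof}
As $\Gamma_{r+1}$ is trivial, we may increase $k$ until $\Gamma_{k+1}$ is silent. Choose $\gamma\in\Gamma_k$ for which the linear functional $E(a)=f((\gamma-1)a)$ is non-zero. Let $J$ be the largest size of a word on which $E$ does not vanish.

Consider the word $C$ with $r$ blocks in which the letter $u$ appears $x_{i,u}$ times in the $i$th block. Then $E(\sigma(C))$ is a polynomial in the $x_{i,u}$. Its degree is exactly $J$, because different placements of words of size $J$ into the blocks have different leading monomials. Fix positive integers $x_{i,u}$ at which the part of degree $J$ takes a value $c\neq0$. Then $E(\sigma(C^{(y)}))=(c+o(1))y^J$ as $y\to\infty$.

Let $\eta>0$ be a small constant. Take the words $Z_t$ of Lemma~\ref{lem:exchange} with $n=\lfloor\eta m/K\rfloor$, and put $y=\lfloor(1-\eta)m/|C|\rfloor$. Let $Y$ be $C^{(y)}$ followed by enough blocks of size one to make $|Z_0Y|=m$. At most $\eta m+|C|$ vertices of $Z_0Y$ lie outside $C^{(y)}$, so
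\[E(\sigma(Z_0Y))=(c+o(1))y^J+O(\eta m^J)\neq0.\]
Now $e(Z_tY)=f(\gamma^t\sigma(Z_0Y))$ is a polynomial in $t$ of degree at most $r$, and its values at $0$ and $1$ differ by $E(\sigma(Z_0Y))$. It therefore takes at least $n^k/r$ values for $0\leq t<n^k$.
\end{proof}

Finally, we need a supply of elements of $L_k$. Fix a linear order on blocks in which larger blocks come first. We identify a set of vertices of a block with its multiset of letters.

\begin{lemma}\label{lem:cumulant}
There are elements $\lambda(\alpha)\in L_{|\alpha|}$, one for each block $\alpha$ of size at most $r$, such that
\begin{equation}\label{eq:expand}
\bl\alpha=\sum\lambda(T_1)\cdots\lambda(T_j).
\end{equation}
Here the sum is over all partitions of the vertices of $\alpha$ into non-empty sets $T_1,\ldots,T_j$, listed in the fixed order.
\end{lemma}

\begin{proof}
Define $\gamma(\alpha)\in\Gamma$ recursively by $\sigma(\bl\alpha)=\prod_T\gamma(T)$, where $T$ runs in the fixed order over the non-empty sets of vertices of $\alpha$. Carry out the same recursion with the vertices of $\alpha$ treated as distinct letters, keeping the order of the factors. Forgetting these labels recovers the original recursion.

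For a vertex $v$, consider the ring homomorphism which sends every block containing $v$ to zero and fixes the others. If $v\in T$, it sends $\sigma(\bl T)$ to $\sigma(\bl{T\setminus\{v\}})$. By induction on $|T|$ it therefore sends $\gamma(T)$ to $1$. Thus every non-constant term of $\gamma(T)$ involves all the vertices of $T$, and it involves no others. So $\gamma(T)\in\Gamma_{|T|}$. Let $\lambda(T)$ be its part of degree $|T|$. Comparing the terms in which each vertex of $\alpha$ occurs exactly once gives~\eqref{eq:expand}.
\end{proof}

In particular, inside an argument of $f$, for blocks $\alpha$ of size two and $T$ of size three we have
\begin{equation}\label{eq:small}
\lambda(u)=\sv,\qquad\lambda(\alpha)=\bl\alpha-\sv\sv,\qquad\lambda(T)=\bl T-\sum_{\alpha\subset T}\lambda(\alpha)\sv-\sv^3,
\end{equation}
where the sum is over the three pairs of vertices of $T$.

\subsection{Two consequences}
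We first obtain a short proof of Theorem~\ref{thm:AGS}. Let $r=3$ and suppose that $\Gamma_3$ is silent. By~\eqref{eq:silent} and~\eqref{eq:small}, $f(\bl T)=\sum_{\alpha\subset T}f(\bl\alpha\sv)$ for every block $T$ of size three. The block $uuv$ contains the pair $uv$ twice, so $f(\bl{uv}\sv)=0$ for all letters $u,v$. Then $f(\bl T)=0$ for all $T$, contradicting (T2). Hence $\Gamma_3$ is not silent, and Lemmas~\ref{lem:reduce} and~\ref{lem:many} complete the proof.

The second consequence is our bound for general $r$.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $p<p'$ be the two smallest primes greater than $\sqrt r$. Both are $(1+o(1))\sqrt r$ as $r\to\infty$. By Lemma~\ref{lem:reduce}, it suffices to show that $s(f;m)\geq m^{\theta-o(1)}$, where $\theta=\min\{p,(r-p-p')/p\}$. By Lemma~\ref{lem:many}, we may assume that $\Gamma_p$ is silent. We write $Ru^j$ for the multiset $R$ with $j$ further copies of the letter $u$.

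\begin{claim}\label{cl:frob}
If $\ell\in\{p,p'\}$ and $|R|+\ell+b=r$, then $f(\bl{Ru^\ell}\sv^b)=f(\bl R\sv^{\ell+b})$.
\end{claim}

\begin{proof}
Expand $\bl{Ru^\ell}$ by~\eqref{eq:expand}. Rotating the $\ell$ added vertices permutes the partitions and preserves their terms, so modulo $\ell$ only the invariant partitions contribute. As $\ell$ is prime, in an invariant partition either these vertices lie in one part, or each is a part on its own. Terms of the first kind vanish by~\eqref{eq:silent}. Terms of the second kind add up to $f(\bl R\sv^{\ell+b})$, since parts of size one come last. The two sides of the claim are therefore congruent modulo $\ell$, and both lie in $\{0,1\}$.
\end{proof}

By (T2) there are pairs $(R,b)$ with $f(\bl R\sv^b)=1$. Choose one for which the number $\nu$ of distinct letters in $R$ is least and, subject to this, $b$ is largest. We have $\nu\geq1$ because $f(\sv^r)=0$. By Claim~\ref{cl:frob}, every letter occurs fewer than $p$ times in $R$.

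Write $R=R'u^\mu$, where $\mu\geq1$ and $u\notin R'$. The sequence $a_j=f(\bl{R'u^j}\sv^{b+\mu-j})$, for $0\leq j\leq b+\mu$, has periods $p$ and $p'$ by Claim~\ref{cl:frob}. It is not constant, as $a_0=0$ and $a_\mu=1$. But a sequence with these periods and at least $p+p'$ terms is constant~\cite{FW}: adding $p$ modulo $p+p'$ runs through the first $p+p'$ positions in steps of $+p$ and $-p'$. Hence $b<p+p'$. It follows that $r<\nu p+p+p'$, so $\nu>\theta$.

Let $u_1,\ldots,u_\nu$ be the letters of $R$. For integers $r\leq x_i\leq m/(\nu+1)$, consider the word $W=\bl{u_1^{x_1}\cdots u_\nu^{x_\nu}}\sv^y$ of size $m$. Then $e(W)$ is a non-empty sum of terms of the form $\binom y{b'}\prod_i\binom{x_i}{\mu_i}$. By the minimality of $\nu$, each term has all $\mu_i\geq1$. So every $x_i$ divides the positive integer $r!\,e(W)\leq m^r$. An integer of this size has $m^{o(1)}$ divisors, and so each value of $e(W)$ arises from $m^{o(1)}$ choices of $(x_1,\ldots,x_\nu)$. Therefore $s(f;m)\geq m^{\nu-o(1)}$.
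\end{proof}

\section{Proof of the main theorem}\label{sec:main}

By Lemma~\ref{lem:reduce}, Theorem~\ref{thm:main} follows from the next statement.

\begin{theorem}\label{thm:main2}
If $r\in\{4,5\}$, then every template $f$ satisfies $s(f;m)=\Omega(m^4)$.
\end{theorem}

We begin by describing the rigid case, in which no exchange of order four has any effect. In this section $\alpha,\beta$ denote blocks of size two and $T$ denotes a block of size three. The letters $u,v,w,z$ need not be distinct.

\begin{lemma}\label{lem:rigid}
Let $r\geq4$, and let $\phi$ be a $\{0,1\}$-valued function on the words of size four, extended linearly. Suppose that $\phi$ satisfies \textup{(T1)}, that $\phi(\sv^4)=0$, and that $\phi$ vanishes on $L_4$. Put $B(\alpha,\beta)=\phi(\bl\alpha\bl\beta)$. Then
\begin{enumerate}
\item $\phi$ vanishes on all words with block sizes $2,1,1$ or $3,1$, in any order;
\item $B$ is symmetric, and $B(\alpha,\beta)=0$ whenever $\alpha$ and $\beta$ have a letter in common;
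\item $\phi(\bl{uvwz})=B(uv,wz)+B(uw,vz)+B(uz,vw)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use~\eqref{eq:small} throughout. Applying $\phi$ to $[[\lambda(\alpha),\sv],\sv]\in L_4$ gives
\[\phi(\bl\alpha\sv\sv)-2\phi(\sv\bl\alpha\sv)+\phi(\sv\sv\bl\alpha)=0.\]
These three values lie in $\{0,1\}$, so they are equal. Call their common value $a(\alpha)$. Applying $\phi$ to $[\lambda(T),\sv]$ now gives $\phi(\bl T\sv)=\phi(\sv\bl T)$, and we call this value $d(T)$. We also have
\[\phi(\lambda(\alpha)\sv\sv)=a(\alpha),\quad\phi(\lambda(T)\sv)=d(T)-\sum_{\alpha\subset T}a(\alpha),\quad\phi(\lambda(\alpha)\lambda(\beta))=B(\alpha,\beta)-a(\alpha)-a(\beta).\]
Since $[\lambda(\alpha),\lambda(\beta)]\in L_4$, the last formula shows that $B$ is symmetric.

Let $S$ be a block of size four. As $\phi(\lambda(S))=0$, substituting these formulas into~\eqref{eq:expand} gives
\begin{equation}\label{eq:four}
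\phi(\bl S)=\sum_{T\subset S}d(T)+\sum_{S=\alpha\cup\beta}B(\alpha,\beta)-2\sum_{\alpha\subset S}a(\alpha).
\end{equation}
The sums are over the four triples, the three pairings and the six pairs of vertices of $S$. The left-hand side is $0$ or $1$, and we use this four times.

For $S=uuuu$, the right-hand side is $4d(uuu)+3B(uu,uu)-12a(uu)$. This forces $a(uu)=0$, and then $d(uuu)=B(uu,uu)=0$.

For $S=uuuv$, it is $3\bigl(d(uuv)+B(uu,uv)-2a(uv)\bigr)$. This must be zero, so $d(uuv)=a(uv)$.

For $S=uuvv$, it is then $B(uu,vv)+2B(uv,uv)-4a(uv)$. This forces $a(uv)=0$.

For $S=uuvw$, it is now at least $2d(uvw)+2B(uv,uw)$. Hence $d(uvw)=B(uv,uw)=0$.

This proves (1) and (2), and~\eqref{eq:four} becomes (3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
By Lemma~\ref{lem:many}, we may assume that $\Gamma_4$ is silent.

\medskip
\noindent\textbf{Case 1. $r=4$.}
\medskip

Apply Lemma~\ref{lem:rigid} with $\phi=f$, and regard $B$ as a symmetric matrix indexed by the blocks of size two. For a word $W$, let $\bq(W)$ be the vector whose $\alpha$-coordinate is the coefficient of $\bl\alpha$ in $\sigma(W)$. It counts the pairs of vertices which lie in a common block and carry the letters of $\alpha$. By Lemma~\ref{lem:rigid}, $e(W)$ is the sum of $B$ over all unordered choices of two disjoint such pairs. Two pairs which are not disjoint have a letter in common, and so would contribute zero. Therefore
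\begin{equation}\label{eq:quad}
2e(W)=\bq(W)^{\mathsf T}B\,\bq(W).
\end{equation}

\begin{claim}\label{cl:rank}
The matrix $B$ has rank at least three.
\end{claim}

\begin{proof}
A $0$--$1$ matrix of rank at most two has at most four distinct rows, since a row is determined by its entries in a basis of the columns. Suppose that $B$ is such a matrix. Colour each letter $u$ by the set of rows $\{B(uy,\cdot):y\in\Sigma\}$. This uses at most $16$ colours. By (T2) and Lemma~\ref{lem:rigid}(3), there are letters $u,v,w,z$ of the same colour with $B(uv,wz)=1$. As $u$ and $w$ have the same colour, $B(wy,\cdot)=B(uv,\cdot)$ for some $y$. Then $B(wy,wz)=1$, contradicting Lemma~\ref{lem:rigid}(2).
\end{proof}

Fix $\alpha,\beta$ with $B(\alpha,\beta)=1$. Restricting a quadratic form to a hyperplane lowers its rank by at most two. So, by Claim~\ref{cl:rank}, there is an integer vector $\tau$ with
\[(B\tau)_\alpha=0\qquad\text{and}\qquad\tau^{\mathsf T}B\tau\neq0.\]

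Apply Lemma~\ref{lem:exchange} with $k=2$ and $\Delta=\lambda(\alpha')$ for every block $\alpha'$ of size two, taking $n$ to be a small constant multiple of $m$. Concatenate the resulting words and pad with blocks of size one. We obtain $M=n^2=\Theta(m^2)$ and a vector $\bq_0$ with entries in $[0,m^2]$, with the following property. For every integer vector $\mathbf t$ with entries in $[0,M)$, some word of size $m$ has $\bq(W)=\bq_0+\mathbf t$.

Choose $\mathbf t$ with entries in $[M/3,M/2]$ so that $p=(B(\bq_0+\mathbf t))_\alpha$ is prime. This is possible by the prime number theorem, since varying the coordinate $t_\beta$ makes $p$ run through about $M/6$ consecutive integers between $M/3$ and $O(M)$. Put $\bq_1=\bq_0+\mathbf t$, and let $\mathbf 1_\alpha$ be the unit vector at $\alpha$. Let $\eta>0$ be a small constant. For all integers $0\leq x,y<\eta M$, there is a word $W$ of size $m$ with $\bq(W)=\bq_1+x\tau+y\mathbf 1_\alpha$. Since $B(\alpha,\alpha)=0$ and $(B\tau)_\alpha=0$, equation~\eqref{eq:quad} gives
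\[2e(W)=(\bq_1+x\tau)^{\mathsf T}B(\bq_1+x\tau)+2py.\]
The first term is a quadratic polynomial in $x$ whose leading coefficient is a non-zero constant. As $p$ is a large prime and $\eta M<p$, it takes at least $\eta M/2$ values modulo $p$. Each of these residues gives at least $\eta M$ different values of $2e(W)$. Hence $s(f;m)\geq\eta^2M^2/2=\Omega(m^4)$.

\medskip
\noindent\textbf{Case 2. $r=5$.}
\medskip

By~\eqref{eq:silent}, Lemma~\ref{lem:rigid} applies to $\phi(W)=f(W\sv)$ and to $\phi(W)=f(\sv W)$. A word with block sizes $2,1,1,1$ or $3,1,1$, in any order, begins or ends with $\sv$. So $f$ vanishes on all such words. By~\eqref{eq:small}, it also vanishes on any product, in any order, of $\lambda(\alpha)$ with three copies of $\sv$, or of $\lambda(T)$ with two.

\begin{claim}\label{cl:prod}
There are blocks $T$ and $\beta$ with $f(\lambda(T)\lambda(\beta))\neq0$.
\end{claim}

\begin{proof}
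Suppose not. Expanding both blocks by~\eqref{eq:expand}, we get
\[f(\bl T\bl\beta)=\sum_{\alpha\subset T}f(\lambda(\alpha)\sv\lambda(\beta))=\sum_{\alpha\subset T}f(\bl\alpha\sv\bl\beta).\]
The block $T=uuv$ contains the pair $uv$ twice, so $f(\bl\alpha\sv\bl\beta)=0$ for all $\alpha,\beta$. Applying $f$ to $[[\lambda(\alpha),\sv],\lambda(\beta)]\in L_5$ now gives
\[f(\sv\bl\alpha\bl\beta)+f(\bl\beta\bl\alpha\sv)=0,\]
so both terms are zero. Hence $f(\lambda(\alpha)\lambda(\beta)\sv)=0$ for all $\alpha,\beta$.

Now expand a block $S$ of size five by~\eqref{eq:expand}. The terms with a part of size at least four vanish under $f$ by~\eqref{eq:silent}, and we have dealt with all the others. So $f(\bl S)=0$ for every $S$, contradicting (T2).
\end{proof}

Let $c=f(\lambda(T)\lambda(\beta))\neq0$, and let $\gamma\in\Gamma_3$ have degree three part $\lambda(T)$. Take $n$ to be a small constant multiple of $m$. Lemma~\ref{lem:exchange} provides words $Z_t$, $0\leq t<n^3$, for $\gamma$, and words $Y_j$, $0\leq j<n^2$, for $\Delta=\lambda(\beta)$. Choose a word $X$ with $|Z_tY_jX|=m$. Since $\Gamma_4$ is silent and $(\gamma-1)^2=0$ in $A$, we have
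\[e(Z_tY_jX)=e(Z_0Y_jX)+tE_j,\qquad\text{where }E_j=f\bigl((\gamma-1)\sigma(Z_0Y_jX)\bigr).\]
The difference $\sigma(Z_0Y_jX)-\sigma(Z_0Y_0X)$ is $j\lambda(\beta)$ plus terms of degree at least three. Hence $E_j=E_0+cj$.

Let $\eta>0$ be a small constant and $N=\lfloor\eta n\rfloor$. At one end of the range $0\leq j<n^2$ there are $N$ consecutive values of $j$ with $|E_j|\geq n^2/4$. For each of them, the values of $e$ on words of size $m$ include an arithmetic progression with $n^3$ terms and difference $E_j$. For two different such values $i,j$ we have $\gcd(E_i,E_j)\leq|c|N$, so the two progressions have at most
\[\frac{n^3\gcd(E_i,E_j)}{|E_j|}+1\leq4|c|nN+1\]
terms in common. Provided that $8|c|\eta^2\leq1$, it follows that
\[s(f;m)\geq Nn^3-N^2(4|c|nN+1)=\Omega(m^4).\qedhere\]
\end{proof}

\subsection{Tightness}
It remains to justify the upper bound.

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
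Call a $k$-graph \emph{paired} if every $k+1$ vertices span zero or two edges. We first show that for every $k\geq4$ and $\epsilon>0$ there are arbitrarily large paired $k$-graphs $H$ with independence number less than $|H|^\epsilon$.

The diamonds of any tournament form a paired $4$-graph~\cite{GS}. In a random tournament, a set of $t$ vertices contains $\Omega(t^2)$ quadruples which pairwise share at most one vertex. These are diamonds independently, each with probability $1/4$. By a union bound the independence number is logarithmic with high probability, which settles $k=4$.

Now let $H$ be a paired $k$-graph on $[D]$ with independence number $a$, where $k\geq4$. For a string $w$ over $[D]$ of length less than $\ell$, let $V_w$ be the set of strings in $[D]^\ell$ which begin with $w$. The \emph{next symbol} of such a string is the one following $w$. Define a $(k+1)$-graph $H'$ on $[D]^\ell$ as follows. A set is an edge if, for some $w$, exactly $k$ of its vertices lie in $V_w$, and their next symbols are distinct and form an edge of $H$.

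Let $S$ be a set of $k+2$ vertices. At most one $w$ is such that $S\cap V_w$ has $k$ or more distinct next symbols, since two such strings would require $2k-1>k+2$ vertices. So all edges in $S$ come from this $w$. If $|S\cap V_w|=k+2$, there are none. If $|S\cap V_w|=k$, there are zero or two, as there are two choices for the vertex outside $V_w$. If $|S\cap V_w|=k+1$, there are again zero or two, either because $H$ is paired or because exactly one next symbol is repeated. Thus $H'$ is paired.

Let $X$ be independent in $H'$, and let $w_0$ be the longest common prefix of its elements. If $w$ strictly extends $w_0$, then $X$ has a vertex outside $V_w$, so the next symbols of $X\cap V_w$ form an independent set of $H$. Hence $|X|\leq Da^{\ell-1}$. If $a<D^{\epsilon/2}$ and $\ell>2/\epsilon$, this is less than $|H'|^\epsilon$, which completes the induction.

Finally, take such an $H$ with $k=r-1$, and let $G$ consist of the $r$-sets spanning two edges of $H$. An independent set of $G$ with at least $r$ vertices is independent in $H$. A clique of $G$ contains no $r$-set which is homogeneous in $H$, so it has bounded size by Ramsey's theorem. Thus $h(G)<|G|^\epsilon$ when $|G|$ is large. Double counting gives $2e_G(S)=(m-r+1)e_H(S)$ for every $m$-set $S$, and so $s(G;m)\leq\binom m{r-1}+1$.
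\end{proof}

\section{Concluding remarks}

The constant in Theorem~\ref{thm:main} is very small, since it depends on all templates over an alphabet of size $(r+1)^{16}$. In particular, we do not decide whether $\kappa_4(m)\geq(1-o(1))g_4(m)$, as conjectured in~\cite{AGS}.

For $r\geq6$ there is a wide gap between Theorem~\ref{thm:general} and Proposition~\ref{prop:upper}. The square root comes from balancing two sources of values, one long exchange and many divisors, which our proof uses separately. We expect that the upper bound is much nearer the truth.

\begin{conjecture}
Theorem~\ref{thm:general} holds with $\theta_r=(1-o(1))r$.
\end{conjecture}

The first open case is $r=6$, where it would be interesting to know whether $\kappa_6(m)$ has order $m^5$.

\begin{thebibliography}{99}

\bibitem{APS} N.~Alon, J.~Pach and J.~Solymosi, \emph{Ramsey-type theorems with forbidden subgraphs}, Combinatorica \textbf{21} (2001), 155--170.

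\bibitem{AGS} F.~Arnold, L.~Gishboliner and B.~Sudakov, \emph{Two Erd\H{o}s--Hajnal-type theorems for forbidden order-size pairs}, arXiv:2406.04154.

\bibitem{AHY} R.~Ascoli, X.~He and H.-H.~H.~Yu, \emph{Polynomial-to-exponential transition in $3$-uniform Ramsey numbers}, arXiv:2507.09434.

\bibitem{ABGMW} M.~Axenovich, D.~Brada\v{c}, L.~Gishboliner, D.~Mubayi and L.~Weber, \emph{Large cliques or cocliques in hypergraphs with forbidden order-size pairs}, Combin. Probab. Comput. \textbf{33} (2024), 286--299.

\bibitem{EH72} P.~Erd\H{o}s and A.~Hajnal, \emph{On Ramsey like theorems. Problems and results}, Combinatorics (Proc. Conf. Combinatorial Math., Oxford, 1972), 123--140.

\bibitem{EH89} P.~Erd\H{o}s and A.~Hajnal, \emph{Ramsey-type theorems}, Discrete Appl. Math. \textbf{25} (1989), 37--52.

\bibitem{Erickson} M.~Erickson, \emph{A conjecture concerning Ramsey's theorem}, Discrete Math. \textbf{126} (1994), 395--398.

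\bibitem{FW} N.~J.~Fine and H.~S.~Wilf, \emph{Uniqueness theorems for periodic functions}, Proc. Amer. Math. Soc. \textbf{16} (1965), 109--114.

\bibitem{GR} J.~von zur Gathen and J.~R.~Roche, \emph{Polynomials with two values}, Combinatorica \textbf{17} (1997), 345--362.

\bibitem{Girao} A.~Gir\~ao, \emph{A large number of $m$-coloured complete infinite subgraphs}, arXiv preprint, 2018.

\bibitem{GRS} R.~L.~Graham, B.~L.~Rothschild and J.~H.~Spencer, \emph{Ramsey theory}, second edition, Wiley, 1990.

\bibitem{GS} K.~Gunderson and J.~Semeraro, \emph{Tournaments, $4$-uniform hypergraphs, and an exact extremal result}, arXiv:1509.03268.

\bibitem{MKS} W.~Magnus, A.~Karrass and D.~Solitar, \emph{Combinatorial group theory}, Interscience, 1966.

\bibitem{MR} D.~Mubayi and A.~Razborov, \emph{Polynomial to exponential transition in Ramsey theory}, Proc. Lond. Math. Soc. \textbf{122} (2021), 69--92.

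\bibitem{Narayanan} B.~Narayanan, \emph{Exactly $m$-coloured complete infinite subgraphs}, J. Combin. Theory Ser. B \textbf{106} (2014), 163--173.

\bibitem{Ramsey} F.~P.~Ramsey, \emph{On a problem of formal logic}, Proc. London Math. Soc. \textbf{30} (1930), 264--286.

\end{thebibliography}

\end{document}
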